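\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Lk}{Lk}

\title[The $K(\pi,1)$ conjecture for affine Artin groups]{A short proof of the $K(\pi,1)$ conjecture\\ for affine Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

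\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paolini and Salvetti that the complement of a complexified affine reflection arrangement is aspherical.
We contract the Deligne complex using a height function read off from the top cohomology of a complex of modules over a preprojective algebra.
The height is convex on the apartments of each link, and it does not increase when an apartment is folded.
These two facts determine the descending links.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Coxeter group, and let $Y_W$ be the quotient by $W$ of the complement of its complexified reflection arrangement.
The fundamental group of $Y_W$ is the Artin group $G_W$, and the $K(\pi,1)$ conjecture asserts that the higher homotopy groups vanish.
Deligne settled the case of finite $W$ \cite{Del72}.
Here we give a short proof of the affine case, which is a theorem of Paolini and Salvetti \cite{PS21}.

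\begin{mainthm}[Theorem \ref{thm:main}]
For every affine Coxeter group $W$, the space $Y_W$ is a classifying space for $G_W$.
\end{mainthm}

Before \cite{PS21}, this was known in types $\tilde A_n$ and $\tilde C_n$ \cite{Oko79}, $\tilde G_2$ \cite{CD95}, and $\tilde B_n$ \cite{CMS10}.
Methods of non-positive curvature now cover all Artin groups whose irreducible spherical parabolic subgroups have type $A$, $B$, or $I_2$ \cite{HH26}, a class that excludes $\tilde D_n$ and $\tilde E_n$.
A recent preprint of OpenAI \cite{OAI26} gives a proof of the conjecture for all Artin groups.

\subsection{Outline of the proof}

By a theorem of Charney and Davis, it suffices to contract the Deligne complex $D$.
The group $G_W$ acts on the derived category of a preprojective algebra.
Applying this action to one semisimple module, we attach a complex of modules to each chamber of $D$, and a graded vector space to each vertex.
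The \emph{height} of a vertex records the top degree of this space, and then the dimension in that degree divided by the corresponding coordinate of the null root.

We build $D$ in order of height.
The relevant part of each link is an increasing union of copies of the complex of a spherical Artin monoid, and this complex is a union of Coxeter spheres, called apartments.
On each apartment the height is given by a convex function.
When the apartments are attached one at a time, the new part of each one folds onto the old part without increasing this function.
It follows that descending links are empty or contractible, and that the simplices with empty descending link can only create new connected components.
Since $D$ is connected and some vertex is a strict local minimum, $D$ is contractible.

\subsection{Relation to earlier proofs}

The proof in \cite{PS21} shows that the interval complex of an affine noncrossing partition poset is aspherical, and then that it is homotopy equivalent to $Y_W$.
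It relies on the crystallographic Garside groups of \cite{MS17}, on a shellability theorem, and on case-by-case and computer verifications.
(The second step has recently been extended to all Coxeter groups \cite{TDS26}.)
We use none of this material.

The closest earlier work is \cite{OAI26}, and our overall strategy is taken from it.
That paper orders spherical cosets by comparing the cohomological layers of a twisted complex with harmonic vectors.
It studies strict and closed sublevel sets in spherical residues, uses convex hulls of dimension vectors of subobjects, and concludes from links that are empty or contractible.
Its analysis of the links is an induction on residues that rests on two algebraic estimates: a two-point comparison of cosets, and an obstruction to isolated harmonic layers.
The second estimate is needed precisely for null vectors of Cartan matrices, so it does not disappear in the affine case.

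Our contribution is to do without this induction and both estimates.
They are replaced by the folding argument of Proposition \ref{prop:sublevel} and the connectedness argument of Lemma \ref{lem:faces}.
As a result, the height involves a single layer, and we need no tie-breaking rule, framing, fusion category, or computation of morphism spaces.
The only computation with modules is the dimension count in Lemma \ref{lem:reflection}.
Unlike \cite{OAI26}, we treat only the affine case.

Several other ingredients are adapted from the literature.
The functions of Section \ref{sec:convex} are support functions of Harder--Narasimhan polytopes, whose behavior under reflection functors was studied in \cite{BK12,BKT14}.
Lemma \ref{lem:vanishing}(ii) is a variant of the method of Brav and Thomas for detecting a letter of a positive braid \cite{BT11}.
The Morse theory is in the style of Bestvina and Brady \cite{BB97}.
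We prove what we need of all three.

\subsection{Structure of this paper}

Section \ref{sec:background} states the published results that we use.
Section \ref{sec:convex} attaches a convex function to a module, and Section \ref{sec:sublevel} studies its sublevel sets.
Section \ref{sec:heights} defines the height and describes the descending links.
Section \ref{sec:conjecture} proves the Main Theorem.

\section{Background}
\label{sec:background}

Until Theorem \ref{thm:main}, $(W,S)$ is an irreducible affine Coxeter system with Coxeter matrix $m(s,t)$.
The subgroup $W_T$ generated by any proper subset $T \subsetneq S$ is finite.

\subsection{Artin groups and the Deligne complex}

The Artin group $G = G_W$ has generators $\sigma_s$ for $s \in S$, and relations $\sigma_s\sigma_t\dotsm = \sigma_t\sigma_s\dotsm$ with $m(s,t)$ factors on each side whenever $m(s,t) < \infty$.
Let $G_T$ and $G_T^+$ be the subgroup and the submonoid generated by the $\sigma_s$ with $s \in T$.
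Then $G_T$ is the Artin group of $W_T$, and $G_T \cap G_U = G_{T\cap U}$ \cite{vdL83}.
For $w \in W$, the boldface letter $\w \in G$ denotes the lift of any reduced word for $w$.

We use the following facts about $T \subsetneq S$, where $w_0$ is the longest element of $W_T$ \cite{BS72,Del72}.
The monoid $G_T^+$ is presented by the braid relations, so the length of an element and the set of letters occurring in it are well defined.
Any two elements of $G_T^+$ have a greatest common divisor and a least common multiple, on either side.
Every element of $G_T$ can be written both as $a^{-1}b$ and as $a'b'^{-1}$ with $a,b,a',b' \in G_T^+$.
The left divisors of $\w_0$, and also its right divisors, are the elements $\w$ with $w \in W_T$.

The \emph{Deligne complex} $D$ is the simplicial complex whose simplices are the cosets $gG_T$ with $T \subsetneq S$.
The vertices of $gG_T$ are the cosets $gG_{S \setminus \{s\}}$ with $s \notin T$, and such a vertex has \emph{type} $s$.
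The maximal simplices, or \emph{chambers}, are the elements of $G$.
The complex $D$ is connected, because the chambers $g$ and $g\sigma_s$ share a vertex.

\begin{theorem}[{\cite[Section 1.5 and Corollary 3.2.6]{CD95}}]
\label{thm:CD}
The universal cover of $Y_W$ is homotopy equivalent to $D$.
\end{theorem}

This reduction rests on Deligne's theorem for the finite groups $W_T$.
It is stated in \cite{CD95} for the barycentric subdivision of $D$ and for the Tits cone model of $Y_W$.
That model is the product of a half-plane and the orbit space of the complexified affine arrangement complement.

For $\emptyset \neq T \subsetneq S$, let $D_T$ be the complex whose simplices are the cosets $gG_U$ with $g \in G_T$ and $U \subsetneq T$.
Translation by $g$ identifies $D_T$ with the link of $gG_T$ in $D$.
We write $D_T^+ \subseteq D_T$ for the union of the chambers $b \in G_T^+$.

\subsection{Unfolding and the null root}

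The Coxeter graph of $W$ is the quotient of a simply laced affine graph $Q$ by a group of automorphisms.
In types $\tilde A_n$ ($n \geq 2$), $\tilde D_n$, and $\tilde E_n$, the group is trivial.
The other types are obtained as follows (cf.\ \cite{Cri99}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l}
$W$ & $Q$ & generating automorphism \\ \hline
$\tilde A_1$ & $\tilde A_3$ & half-turn of the square \\
$\tilde B_n$ & $\tilde D_{n+1}$ & exchange of the two leaves at one end \\
$\tilde C_n$ & $\tilde D_{n+2}$ & exchange of the two leaves at each end \\
$\tilde F_4$ & $\tilde E_6$ & exchange of two arms \\
$\tilde G_2$ & $\tilde D_4$ & cyclic permutation of three leaves
\end{tabular}
\end{center}
The vertices of $Q$ fall into orbits $Q_s$, for $s \in S$, which we call \emph{classes}.
No edge joins two vertices of the same class.
If $m(s,t) = 2,3,4,6$, then $Q_s \cup Q_t$ spans a disjoint union of graphs of type $A_1, A_2, A_3, D_4$, respectively.

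For $s \neq t$, let $a_{st}$ be the number of neighbors in $Q_s$ of a vertex of $Q_t$.
Let $(\varepsilon_s)$ be the standard basis of $\R^S$, and set
\[
\alpha_s(x) = 2x_s - \sum_{t \neq s} a_{st}x_t, \qquad s(x) = x - \alpha_s(x)\,\varepsilon_s \qquad (x \in \R^S).
\]
This is the reflection representation attached to a generalized Cartan matrix with Weyl group $W$.
Summing the coordinates of the null root of $Q$ over each class, we get a vector $\delta \in \R^S$ with positive integer coordinates such that $s(\delta) = \delta$ for all $s \in S$.

For $T \subsetneq S$, let $V_T$ be the dual of $\R^T \subseteq \R^S$.
It has coordinates $\theta_s = \theta(\varepsilon_s)$ and dual basis $(\omega_s)_{s\in T}$.
The group $W_T$ acts on $V_T$ as a finite reflection group, by $s\theta = \theta - \theta_s\alpha_s$, with fundamental chamber $C_T = \{\theta \mid \theta_s \geq 0 \text{ for all } s \in T\}$.
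The chamber $wC_T$ lies in $\{\theta_s \geq 0\}$ if $\ell(sw) > \ell(w)$, and in $\{\theta_s \leq 0\}$ otherwise \cite{Bou68}.

\subsection{Preprojective algebras}

Let $\Lambda$ be the completed preprojective algebra of $Q$ over $\C$, with vertex idempotents $e_k$.
By a \emph{module} we mean a finite-dimensional left $\Lambda$-module.
The simple modules are one-dimensional, and there is one at each vertex of $Q$.
For a module $E$ and $s \in S$, set
\[
E_s = \bigoplus_{k \in Q_s} e_kE, \qquad \tilde E_s = \bigoplus_{k \in Q_s}\ \bigoplus_{l \text{ adjacent to } k} e_lE, \qquad \dv E = (\dim E_s)_{s \in S}.
\]
We say that $E$ is \emph{supported on $T$} if $E_s = 0$ for all $s \notin T$.
The arrows, with the usual signs, give $Q_s$-graded maps $\out\colon E_s \to \tilde E_s$ and $\inn\colon \tilde E_s \to E_s$.
The preprojective relations at the vertices of $Q_s$ say that $\inn \circ \out = 0$.

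The \emph{reflection functor} $\Sigma_s$ replaces $E_s$ with $\tilde E_s/\im(\out)$, the map $\inn$ with the projection, and the map $\out$ with the map induced by $\out \circ \inn$.
The rest of the module is unchanged, and so is the endomorphism $\out \circ \inn$ of $\tilde E_s$.
This functor is the composite, over $k \in Q_s$, of the right exact functors $I_k \otimes_\Lambda -$, where $I_k = \Lambda(1-e_k)\Lambda$.
See \cite[Section 2.2]{BK12} and \cite[Section 5]{BKT14}, where these are denoted by $\Sigma_k^*$.

Let $\DD$ be the derived category of complexes of $\Lambda$-modules with finite-dimensional total cohomology.

\begin{theorem}[{\cite[Section 6]{IR08}, \cite[Section III.1]{BIRS09}}]
\label{thm:action}
Each functor $I_k \otimes^{\mathbf L}_\Lambda -$ is an autoequivalence of $\DD$.
If $k_1 \dotsm k_r$ is a reduced word in the Coxeter group of $Q$, then $I_{k_1} \otimes^{\mathbf L}_\Lambda \dotsb \otimes^{\mathbf L}_\Lambda I_{k_r}$ is isomorphic to the ideal $I_{k_1}\dotsm I_{k_r}$, and this ideal depends only on the element represented by the word.
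\end{theorem}

Let $F_s$ be the composite of the commuting functors $I_k \otimes^{\mathbf L}_\Lambda -$ for $k \in Q_s$.
If $m(s,t) < \infty$, the two sides of the braid relation between $F_s$ and $F_t$ spell reduced words for the longest element of the subgraph spanned by $Q_s \cup Q_t$.
Therefore $G$ acts on the right on the isomorphism classes of $\DD$.
We write this action as $X \mapsto X_g$, so that $X_{g\sigma_s} = F_s(X_g)$.
For a positive word $b = \sigma_{s_1} \dotsm \sigma_{s_r}$, set $\Sigma_b = \Sigma_{s_r} \circ \dotsb \circ \Sigma_{s_1}$.
We need three immediate properties.
\begin{enumerate}[(F1)]
\item If $t \neq s$, then $F_s^{\pm1}$ does not change $\dim H^j(X)_t$. Indeed, $e_lI_k = e_l\Lambda$ for $l \neq k$.
\item If $X$ has no cohomology above degree $d$ and $b$ is positive, then $X_b$ has no cohomology above degree $d$, and $H^d(X_b) \cong \Sigma_b H^d(X)$. In particular, up to isomorphism, $\Sigma_bE$ depends only on the element $b \in G$.
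\item The module $\Sigma_sE$ has no simple quotient in the class $Q_s$, because its map $\inn$ is surjective.
\end{enumerate}

\section{Convex functions attached to modules}
\label{sec:convex}

Fix $\emptyset \neq T \subsetneq S$ and a real number $c \geq 0$.

\begin{definition}
A \emph{$(T,c)$-module} is a module $E$ such that the vector $z(E) = \dv E - c\delta$ lies in $\R^T$.
For such a module, define $f_E \colon V_T \to \R$ by
\[
f_E(\theta) = \max_N\ \theta\big(z(E) - \dv N\big),
\]
where $N$ ranges over the submodules of $E$ that are supported on $T$.
\end{definition}

The function $f_E$ is a maximum of finitely many linear forms, so it is convex and positively homogeneous.
On $C_T$, the maximum is attained at $N = 0$.
If $s \in T$, then $\Sigma_sE$ is again a $(T,c)$-module.

\begin{lemma}
\label{lem:reflection}
Let $E$ be a $(T,c)$-module, let $s \in T$, and let $\theta \in V_T$ satisfy $\theta_s \geq 0$. Then:
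\begin{enumerate}[(i)]
\item $f_{\Sigma_sE}(\theta) = f_E(s\theta)$;
\item $f_{\Sigma_sE}(\theta) \leq f_{\Sigma_sE}(s\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose subspaces of the $e_lE$ for all $l \notin Q_s$, stable under the arrows between these vertices, and zero in the classes outside $T$.
They determine subspaces $N_t \subseteq E_t$ for $t \neq s$, and $\tilde N \subseteq \tilde E_s$.
To complete them to a submodule $N$ is to choose a $Q_s$-graded subspace $N_s$ with
\[ \inn(\tilde N) \subseteq N_s \subseteq \out^{-1}(\tilde N). \]
This is possible if and only if $\tilde N$ is stable under $\out \circ \inn$, which is the same condition for $E$ and for $\Sigma_sE$.
When it holds, the largest and the smallest possible values of $\dim E_s/N_s$ are
\[
q^+(E) = \dim E_s/\inn(\tilde N), \qquad q^-(E) = \dim\, (\tilde N + \im(\out))/\tilde N.
\]
By the definition of $\Sigma_s$, we have
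\begin{equation}
\label{eq:count}
q^+(\Sigma_sE) = \dim \tilde E_s/(\tilde N + \im(\out)) = \sum_{t \neq s} a_{st} \dim (E_t/N_t) - q^-(E).
\end{equation}
So the dimension vectors of the largest quotient of $\Sigma_sE$ and of the smallest quotient of $E$ are exchanged by $s$.
Since $\theta_s \geq 0$ and $(s\theta)_s \leq 0$, these are the quotients that compute $f_{\Sigma_sE}(\theta)$ and $f_E(s\theta)$, respectively.
As $s(\delta) = \delta$, part (i) follows.

Suppose now that the map $\inn$ of $E$ is surjective.
Then $q^+(E) = \dim \tilde E_s/(\tilde N + \ker(\inn))$.
This is at most $q^+(\Sigma_sE)$, by \eqref{eq:count} and the inclusion $\im(\out) \subseteq \ker(\inn)$.
Hence $f_E(\theta) \leq f_{\Sigma_sE}(\theta) = f_E(s\theta)$.
Applying this to $\Sigma_sE$ in place of $E$ gives part (ii).
\end{proof}

\begin{corollary}
\label{cor:chambers}
For $w \in W_T$ and $\theta \in C_T$, we have $f_E(w\theta) = \theta(z(\Sigma_\w E))$.
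\end{corollary}

\begin{proof}
This is clear for $w=1$.
If $w = sw'$ with $\ell(w) > \ell(w')$, then $(w'\theta)_s \geq 0$, so $f_E(w\theta) = f_{\Sigma_sE}(w'\theta)$.
We conclude by induction on $\ell(w)$.
\end{proof}

\begin{lemma}
\label{lem:vanishing}
Let $E$ be a module supported on $T$.
\begin{enumerate}[(i)]
\item If $w_0$ is the longest element of $W_T$, then $\Sigma_{\w_0}E = 0$.
\item If $E$ has a simple quotient in the class $Q_t$, and $\Sigma_bE = 0$ for some $b \in G_T^+$, then $b \in \sigma_tG_T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c=0$.
The function $f_E$ vanishes on $-C_T = w_0C_T$, so part (i) follows from Corollary \ref{cor:chambers}.

We prove part (ii) by induction on the length of $b$, for all $E$ and $t$ at once.
By right exactness, we can assume that $E$ is simple.
We have $b \neq 1$.
Let $\sigma_s$ be the first letter of a word for $b$, and assume that $s \neq t$.
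Set $U = \{s,t\} \subseteq T$ and $m = m(s,t) < \infty$, and let $w_j = sts\dotsm$ have $j$ letters.

Suppose that $b = \w_jb'$ with $1 \leq j < m$ and $b' \in G_T^+$.
Regard $E$ as a $(U,0)$-module.
On the interior of $w_jC_U$ we have $f_E(\theta) \geq \theta_t > 0$, so $\Sigma_{\w_j}E \neq 0$ by Corollary \ref{cor:chambers}.
This module is supported on $U$, and by (F3) it has no simple quotient in the class of the last letter of $w_j$.
So it has one in the other class of $U$.
Since it is killed by $\Sigma_{b'}$, the induction hypothesis gives $b \in \w_{j+1}G_T^+$.
Starting from $j=1$, we reach $b \in \w_mG_T^+ \subseteq \sigma_tG_T^+$.
\end{proof}

\section{Apartments and sublevel sets}
\label{sec:sublevel}

We keep $T$ and $c$ as in the previous section.

\subsection{Apartments}

For $\theta \in C_T$, let $U(\theta) = \{s \in T \mid \theta_s = 0\}$.
The cone over $D_T$ is the quotient of $G_T \times C_T$ that identifies $(g,\theta)$ with $(g',\theta)$ whenever $g^{-1}g' \in G_{U(\theta)}$.
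For $b \in G_T^+$, define a map $\iota_b$ from $V_T$ to this cone by
\[ \iota_b(w\theta) = [b\w,\theta] \qquad (w \in W_T,\ \theta \in C_T). \]
It is well defined, because the lifts of the elements of $wW_{U(\theta)}$ lie in a single coset of $G_{U(\theta)}$.
It is injective, as one sees by projecting $G_T$ onto $W_T$.
So the chambers $b\w$, for $w \in W_T$, form a copy $A_b \subseteq D_T^+$ of the Coxeter complex of $W_T$.
We call $A_b$ an \emph{apartment}, and identify its cone with $V_T$ by means of $\iota_b$.
If $\ell(sw) > \ell(w)$, then $\sigma_s\w$ is the lift of $sw$.
Therefore
\begin{equation}
\label{eq:half}
\iota_{b\sigma_s}(\theta) = \iota_b(s\theta) \qquad \text{whenever } \theta_s \geq 0.
\end{equation}

Let $\Fin(b) = \{s \in T \mid b \in G_T^+\sigma_s\}$ be the set of \emph{final letters} of $b$.
Enumerate the apartments $A_b$ so that the length of $b$ is non-decreasing.
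The next lemma is a geometric form of the greedy normal form.

\begin{lemma}
\label{lem:apartments}
For $b \neq 1$, the intersection of $A_b$ with the union of the earlier apartments is the union $B_b$ of the half-apartments $\{\theta_s \geq 0\}$ with $s \in \Fin(b)$.
\end{lemma}

\begin{proof}
Call a pair $(b,\theta)$ \emph{reduced} if $\theta_s < 0$ for all $s \in \Fin(b)$.
If $(b,\theta)$ is not reduced, repeated use of \eqref{eq:half} represents the point $\iota_b(\theta)$ by a reduced pair with a shorter first entry.
So it suffices to show that a point $\iota_b(\theta)$, with $(b,\theta)$ reduced, determines $b$.

Write $\theta = w\theta^+$ with $\theta^+ \in C_T$, where $U = U(\theta^+)$ and $w$ is the shortest element of $wW_U$.
Set $p = b\w$.
The greatest common right divisor of $p$ and $\w_0$ has the form $\mathbf v\w$, where $\mathbf v$ is a right divisor of $b$ and $\ell(vw) = \ell(v) + \ell(w)$.
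If $v \neq 1$, a final letter $s$ of $\mathbf v$ satisfies $s \in \Fin(b)$ and $\ell(sw) > \ell(w)$, which contradicts $\theta_s < 0$.
So the greatest common right divisor is $\w$.
It follows that $p$ determines $b$, and that $\Fin(p) = \Fin(\w)$ is disjoint from $U$.

The point $\iota_b(\theta)$ determines the coset $pG_U$.
It remains to check that $p$ is the only element of $pG_U \cap G_T^+$ with no final letter in $U$.
If $p'$ is another one, write $pa = p'a'$ with $a,a' \in G_U^+$.
The least common left multiple $e$ of $a$ and $a'$ lies in $G_U^+$ and is a right divisor of $pa$.
Then $ea^{-1} \in G_U^+$ is a right divisor of $p$, so $e = a$.
Likewise $e = a'$, and thus $p = p'$.
\end{proof}

\subsection{Sublevel sets}

Let $E$ be a $(T,c)$-module.
If $v$ is the vertex of type $s$ of a chamber $b \in G_T^+$, set
\[ f(v) = z(\Sigma_bE)_s. \]
This does not depend on $b$.
Indeed, any two choices satisfy $ba = b'a'$ with $a,a' \in G_{T\setminus\{s\}}^+$, and the functors $\Sigma_a$, $\Sigma_{a'}$ do not change the component of class $Q_s$.
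Let $D^<(E)$ and $D^\leq(E)$ be the full subcomplexes of $D_T^+$ on the vertices with $f < 0$ and $f \leq 0$, respectively.

\begin{proposition}
\label{prop:sublevel}
Let $E$ be a $(T,c)$-module.
\begin{enumerate}[(i)]
\item $D^<(E)$ is empty or contractible.
\item If $D^<(E)$ is non-empty, then $D^\leq(E)$ is connected.
\item If $f_E > 0$ on $V_T \setminus \{0\}$, then $D^\leq(E)$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $f$ linearly to the cone over each simplex.
In any subcomplex of $D_T^+$, the subset $\{f<0\}$ deformation retracts along straight lines onto the full subcomplex on the vertices with $f<0$.
The same holds for $\{f \leq 0\}$.
So we can work with the corresponding sets of non-zero points in the cone.

By Corollary \ref{cor:chambers}, the restriction of $f$ to the cone over $A_b$ is the convex function $f_b = f_{\Sigma_bE}$.
By Lemma \ref{lem:reflection}(ii),
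\begin{equation}
\label{eq:fold}
f_b(s\theta) \leq f_b(\theta) \qquad \text{whenever } s \in \Fin(b) \text{ and } \theta_s \leq 0.
\end{equation}
Starting from any $\theta$, apply reflections $s \in \Fin(b)$ with $\theta_s < 0$ for as long as possible.
Each step brings the point closer to $C_T$ in the Coxeter complex, so the process stops.
The result is a point $\theta'$, which we call a \emph{fold} of $\theta$, such that $f_b(\theta') \leq f_b(\theta)$ and $\theta'_s \geq 0$ for all $s \in \Fin(b)$.
If $b \neq 1$, a fold belongs to an earlier apartment.
Part (iii) follows at once, by induction along the enumeration.

For part (i), let $b \neq 1$ and suppose that the convex set $\{f_b < 0\}$ is non-empty.
It contains a fold $\theta'$.
Its intersection with the cone over $B_b$ is a union of convex sets that all contain $\theta'$, so it is star-shaped.
Hence $D^<(E) \cap A_b$ and $D^<(E) \cap B_b$ are both contractible or both empty.
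By Lemma \ref{lem:apartments}, attaching $A_b$ to the earlier apartments does not change the homotopy type of the negative subcomplex.
So $D^<(E)$ is homotopy equivalent to the convex set $\{f_1 < 0\}$.

For part (ii), consider the convex cones $P_b = \{f_b \leq 0\}$.
The set $P_b \setminus \{0\}$ is connected or empty, unless $P_b$ is a line.
If $P_b$ is a line, then $f_b \geq 0$ everywhere, because $f_b(\theta) < 0$ would imply $\theta \in P_b$ and $-\theta \notin P_b$.
By the proof of part (i), $A_1$ contains a vertex $u$ with $f(u) < 0$, and in particular $P_1 \setminus \{0\}$ is connected.
We show by induction that every non-zero point of $P_b$ can be joined to $u$ through non-zero points with $f \leq 0$.

Let $b \neq 1$, and fix $s \in \Fin(b)$.
If $P_b$ is not a line, we join the given point to a fold of it, which lies in an earlier apartment.
If $P_b$ is a line in the wall $\{\theta_s = 0\}$, it already lies in an earlier apartment.
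In the remaining case, \eqref{eq:fold} shows that the line $P_b$ is stable under $s$.
So $P_b = \R\alpha_s$ and $f_b(\pm\alpha_s) = 0$.

In this case, $\alpha_s(\dv N) = 0$ for all submodules $N \subseteq \Sigma_bE$ supported on $T$.
Apply this to consecutive terms of a composition series of $N$.
Since $\alpha_s(\varepsilon_s) \neq 0$, we find that $N_s = 0$.
Therefore $f_b(\pm\omega_s) = \pm z(\Sigma_bE)_s$, and both values vanish because $f_b \geq 0$.
Thus $\omega_s \in P_b = \R\alpha_s$, which means that $s$ commutes with all of $T$.

The vertices of type $s$ in $D_T^+$ are then $v_j = \sigma_s^jG_{T \setminus \{s\}}$ for $j \geq 0$, and they are adjacent to all the vertices of the other types.
The two rays of $P_b$ are among the $v_j$.
In the apartment of $\sigma_s^j$, the vertices $v_j$ and $v_{j+1}$ are $\omega_s$ and $-\omega_s$.
Convexity gives $f(v_j) + f(v_{j+1}) \geq 0$ for $j \geq 0$, and \eqref{eq:fold} gives $f(v_j) \leq f(v_{j+1})$ for $j \geq 1$.
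So $f(v_i) + f(v_j) \geq 0$ whenever $i \neq j$.
As $f$ vanishes at some $v_j$, it is not negative at any of them.
Hence $u$ is not of type $s$, and it is adjacent to both rays of $P_b$.
\end{proof}

\begin{example}
In type $\tilde A_2$, let $S = \{o,s,t\}$, $T = \{s,t\}$, and $c=1$, and let $E$ be the simple module at $o$.
Then $f_E(\theta) = -\theta_s - \theta_t$.
The complex $D^<(E)$ is the single edge $1 \in G_T^+$.
The complex $D^\leq(E)$ is infinite: it contains all the edges $\sigma_s^j$ and $\sigma_t^j$ with $j \geq 0$.
\end{example}

\section{Heights and descending links}
\label{sec:heights}

Fix $o \in S$, and a semisimple module $M$ with $\dim M_o = \delta_o$ and $\dim M_s = 2\delta_s$ for $s \neq o$.
Regard $M$ as a complex concentrated in degree $0$.
For a vertex $v = gG_{S\setminus\{s\}}$ of $D$, set $n_j(v) = \dim H^j(M_g)_s$.
By (F1), this does not depend on the choice of $g$.

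\begin{definition}[Height]
Let $v$ be a vertex of type $s$, and let $d(v)$ be the least integer $d \geq 0$ such that $n_j(v) = 0$ for all $j > d$.
The \emph{height} of $v$ is
\[ h(v) = \big( d(v),\ n_{d(v)}(v)/\delta_s \big). \]
Heights are compared lexicographically.
\end{definition}

The set of heights is well-ordered, since the second coordinates are non-negative and have a common denominator.
For a coset $R = gG_T$ and an integer $d \geq 0$, let $R_d$ be the set of $g' \in R$ such that $M_{g'}$ has no cohomology above degree $d$.
By (F2), we have $R_dG_T^+ = R_d$.

\begin{lemma}
\label{lem:directed}
Let $R = gG_T$ be a simplex of $D$, with $d(v) \leq d$ for all its vertices $v$.
Then $R_d$ is non-empty, and any two elements of $R_d$ lie in $g_0G_T^+$ for some $g_0 \in R_d$.
\end{lemma}

\begin{proof}
The case $T = \emptyset$ is clear.
In general, for every $g' \in R$, the cohomology of $M_{g'}$ above degree $d$ is supported on $T$.
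If $g' \notin R_d$, then (F2) and Lemma \ref{lem:vanishing}(i) show that replacing $g'$ with $g'\w_0$ lowers the top degree.
After finitely many steps, we reach $R_d$.

Write two given elements of $R_d$ as $g_0b$ and $g_0b'$, where $g_0 \in R$ and $b,b' \in G_T^+$ have no common left divisor other than $1$.
Suppose that $g_0 \notin R_d$, and let $E \neq 0$ be the top cohomology of $M_{g_0}$.
Then $\Sigma_bE = \Sigma_{b'}E = 0$ by (F2).
If $E$ has a simple quotient in the class $Q_t$, then $\sigma_t$ is a left divisor of both $b$ and $b'$ by Lemma \ref{lem:vanishing}(ii).
This is a contradiction.
\end{proof}

A simplex $\tau$ of $D$ is \emph{level} if all its vertices have the same height $h(\tau)$.
In this case, let $\Lk^<(\tau)$ and $\Lk^\leq(\tau)$ be the full subcomplexes of the link of $\tau$ on the vertices of height $< h(\tau)$ and $\leq h(\tau)$, respectively.
We call $\Lk^<(\tau)$ the \emph{descending link}.

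\begin{proposition}
\label{prop:links}
Let $\tau$ be a level simplex of height $(d,c)$, with $c > 0$.
Then $\Lk^<(\tau)$ is empty or contractible.
If it is non-empty, then $\Lk^\leq(\tau)$ is connected.
\end{proposition}

\begin{proof}
Let $\tau$ be the coset $R$ of $G_T$.
If $T = \emptyset$, the link is empty, so assume that $T \neq \emptyset$.
Let $L$ be the full subcomplex of the link on the vertices with $d(v) \leq d$.
It contains $\Lk^\leq(\tau)$.
By Lemma \ref{lem:directed}, applied to the simplices that have $\tau$ as a face, every simplex of $L$ lies in a chamber of $R_d$.
By the same lemma applied to $\tau$, the complex $L$ is then the directed union of the subcomplexes $gD_T^+$ for $g \in R_d$.

For $g \in R_d$, the module $E = H^d(M_g)$ is a $(T,c)$-module, because $\tau$ is level.
By (F2), the associated function $f$ takes the value $n_d(v) - c\delta_s$ at a vertex $v$ of type $s$ in $gD_T^+$.
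Since $c > 0$, this value is negative if and only if $h(v) < (d,c)$, and it is zero if and only if $h(v) = (d,c)$.
So $\Lk^<(\tau)$ and $\Lk^\leq(\tau)$ are the directed unions of the complexes
\begin{equation}
\label{eq:union}
g\,D^<\big(H^d(M_g)\big) \quad \text{and} \quad g\,D^\leq\big(H^d(M_g)\big) \qquad (g \in R_d).
\end{equation}
Both claims now follow from Proposition \ref{prop:sublevel}.
\end{proof}

\begin{lemma}
\label{lem:base}
The vertex $v_* = G_{S \setminus \{o\}}$ has height $(0,1)$, and all its neighbors are strictly higher.
\end{lemma}

\begin{proof}
The first claim holds by the choice of $M$.
Let $T = S \setminus \{o\}$ and $R = G_T$, so that $1 \in R_0$.
Given $g \in R_0$, Lemma \ref{lem:directed} provides $g_0 \in R_0$ and $b \in G_T^+$ with $1 = g_0b$ and $g \in g_0G_T^+$.
Then $M \cong \Sigma_bH^0(M_{g_0})$.
Since $M$ has simple quotients in every class, (F3) forces $b=1$.
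Therefore $R_0 = G_T^+$, and $\Lk^\leq(v_*) = D^\leq(M)$ by \eqref{eq:union}.
The $(T,1)$-module $M$ is semisimple, so $f_M(\theta) = \sum_{s \in T} \delta_s|\theta_s|$.
By Proposition \ref{prop:sublevel}(iii), $D^\leq(M)$ is empty.
\end{proof}

\section{The \texorpdfstring{$K(\pi,1)$}{K(pi,1)} conjecture}
\label{sec:conjecture}

Call a level simplex \emph{critical} if its descending link is empty.
If $\tau \subseteq \tau'$ are level simplices, then $\Lk^<(\tau') \subseteq \Lk^<(\tau)$.
So a level simplex with a critical face is critical.
The converse also holds.

\begin{lemma}
\label{lem:faces}
Every non-empty face of a critical simplex of height $(d,c)$, with $c > 0$, is critical.
\end{lemma}

\begin{proof}
Suppose not.
Among the non-critical simplices of height $(d,c)$ that are faces of critical simplices, choose $\tau$ of maximal dimension.
Let $Z$ be the set of vertices $u$ of $\Lk^\leq(\tau)$ such that $\tau \cup \{u\}$ is level and critical.
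By maximality, $Z$ contains every vertex $u \notin \tau$ of every critical simplex that has $\tau$ as a face.
In particular, $Z$ is non-empty.

Let $u \in Z$, and let $u'$ be adjacent to $u$ in $\Lk^\leq(\tau)$.
Since $\tau \cup \{u\}$ is critical, $u'$ has height $(d,c)$.
So $\tau \cup \{u,u'\}$ is level and critical, and $u' \in Z$.
Now $\Lk^\leq(\tau)$ is connected by Proposition \ref{prop:links}, so all its vertices belong to $Z$.
This is impossible, because $\Lk^<(\tau)$ is non-empty.
\end{proof}

\begin{theorem}
\label{thm:contractible}
The Deligne complex $D$ is contractible.
\end{theorem}

\begin{proof}
For a height $\eta$, let $D_{\leq\eta}$ and $D_{<\eta}$ be the full subcomplexes on the vertices of height $\leq \eta$ and $< \eta$.
For $\eta \geq (0,1)$, let $K_\eta$ be the connected component of $v_*$ in $D_{\leq\eta}$.
We prove by transfinite induction that $K_\eta$ is contractible.
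By Lemma \ref{lem:base}, $K_{(0,1)}$ is a point.

Let $\eta = (d,c) > (0,1)$ be the height of some vertex.
Then $c > 0$.
A simplex of $D_{\leq\eta}$ with a critical vertex of height $\eta$ has no lower vertex, so it is level and critical.
Together with Lemma \ref{lem:faces}, this shows that the critical simplices of height $\eta$ form a union of connected components of $D_{\leq\eta}$, disjoint from $D_{<\eta}$.

The rest of $D_{\leq\eta}$ is obtained from $D_{<\eta}$ as follows.
For each non-critical level simplex $\tau$ of height $\eta$, in order of increasing dimension, attach the join $\tau * \Lk^<(\tau)$ along $\partial\tau * \Lk^<(\tau)$.
Both joins are contractible by Proposition \ref{prop:links}, so the homotopy type does not change.
Hence $K_\eta$ is homotopy equivalent to the component of $v_*$ in $D_{<\eta}$.
This component is the increasing union of the contractible complexes $K_{\eta'}$ with $(0,1) \leq \eta' < \eta$, so it is contractible.

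Since $D$ is connected, it is the increasing union of all the $K_\eta$.
Therefore it is contractible.
\end{proof}

\begin{theorem}
\label{thm:main}
For every affine Coxeter group $W$, the space $Y_W$ is a classifying space for $G_W$.
\end{theorem}

\begin{proof}
If $W$ is irreducible, the universal cover of $Y_W$ is contractible by Theorems \ref{thm:CD} and \ref{thm:contractible}.
In general, $Y_W$ is the product of the spaces associated with the irreducible factors of $W$.
\end{proof}

\end{document}
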